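\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill\dag\par\medskip}

\title{Abstract Logics and Axiomatization Theorems in AECs}
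\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Model theory usually starts from a language and arrives at a class of
structures. Some of its best known theorems go the other way and recover a
language from the closure properties of a class; Tarski's description of
universal classes \cite{Tar} is the pattern. Shelah's abstract elementary
classes (AECs) are defined by closure properties alone, while the examples that
motivated them come from $\LL_{\infty,\omega}$ and its extensions by
cardinality quantifiers. So one asks whether here too there is a syntax behind
the closure properties. We show that there is not, provided a syntax is expected
to contain the word `or'. We then determine how close the classical infinitary
logics come.

A logic for AECs has to meet two demands. The models of each of its theories
should form an AEC, and each AEC should arise in this way. Shelah's presentation
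theorem \cite[Chapter I]{Sh} writes every AEC as a class of reducts of an
$\LL_{\infty,\omega}$ class, but a model has many expansions and the category of
models changes. Baldwin and Boney \cite{BB} removed this defect. Their
\emph{relational presentation theorem} adds a predicate for each isomorphism
type of model, and of strong pair of models, in the L\"owenheim-Skolem number
$\kappa$. The resulting expansion is \emph{functorial}, so every diagram of
embeddings passes unchanged between the class and its presentation. But the
predicates are infinitary and the axioms lie in $\LL_{(2^\kappa)^+,\kappa^+}$,
which defines well-ordering and so fails the first demand.

Boney and Vasey \cite{BV} later asked whether some natural logic meets both
demands, the second being understood up to functorial expansion. They found such
a logic for the AECs that admit intersections, and showed that
$\LL_{\infty,\omega}(Q)$ suffices for those with countable L\"owenheim-Skolem
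number. Henry \cite{Hen} proved that $\LL_{\infty,\omega}$ misses an AEC even up
to equivalence of categories; the example, the class of uncountable sets, is
captured once $Q$ is added. Boney \cite{Bon} showed that suitably restricted
positive uses of cofinality quantifiers also produce AECs. These results leave
open whether enough such additions would finish the job.

Our main result rules out all the candidates together. Let $\bC$ be the AEC of
linear orders of cofinality $\omega$, in which the strong submodels are the
cofinal suborders. Its L\"owenheim-Skolem number is $\aleph_0$.

\begin{theorem}\label{main}
Let $\mathcal L$ be a logic\footnote{See Definition \ref{logic}. We assume no
closure under negation or quantification.} closed under disjunction. Suppose
that the models of each $\mathcal L$-theory form an AEC under some ordering.
Then $\bC$ is not equivalent, as a category, to any AEC whose models are those
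of an $\mathcal L$-theory. In particular no functorial expansion of $\bC$ is
axiomatizable in $\mathcal L$.
\end{theorem}

The word `natural' keeps the question from being a formal one, and some
hypothesis on $\mathcal L$ is needed to exclude a tautological answer (Remark
\ref{taut}). Theorem \ref{main} answers it negatively for every logic with
binary disjunction. The proof uses functoriality in the opposite direction from
\cite{BB}. There it carries diagrams into a presentation in order to solve
amalgamation problems. Here it carries enough isomorphisms of linear orders into
an arbitrary presentation to build a chain whose union falls outside the class.

One can still keep the second demand alone and ask for the smallest logic that
meets it. Kueker \cite{Kue} showed that an AEC with L\"owenheim-Skolem number
$\kappa$ is closed under $\LL_{\infty,\kappa^+}$-equivalence. Shelah and
Villaveces \cite{SV} axiomatized it, with no new symbols, in
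$\LL_{\beth_2(\kappa)^{+++},\kappa^+}$, and ended their paper by asking for the
minimal logic. Leung \cite{Leu} lowered the first index to $(2^\kappa)^+$ at the
cost of a game quantifier of length $\omega\cdot\omega$. We settle their
question for the logics $\LL_{\lambda,\mu}$.

\begin{theorem}\label{scale}
Let $\kappa,\lambda,\mu$ be infinite cardinals with $\lambda$ regular. The
following are equivalent.
\begin{enumerate}
\item Every AEC with L\"owenheim-Skolem number $\kappa$ is axiomatized, in its
own vocabulary, by a sentence of $\LL_{\lambda,\mu}$.
\item Every such AEC is axiomatized, in its own vocabulary, by a theory in
$\LL_{\lambda,\mu}$.
\item $\lambda>2^\kappa$ and $\mu>\kappa$.
\end{enumerate}
\end{theorem}

For the upper bound\footnote{We recall this bound being announced in lectures by
Villaveces on further work with Shelah. We have not seen a written proof, and
claim no priority for this half of Theorem \ref{scale}.} we follow \cite{BB} in
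working with isomorphism types of pairs, but we look at the pairs that are
\emph{not} strong. They carry a well-founded relation, and its rank replaces the
partition theorem used in \cite{SV}. It follows that the predicates of the
relational presentation are explicitly definable in the logic in which Baldwin
and Boney axiomatized them. The lower bound comes from classes whose
axiomatizations need quantifier ranks cofinal in $(2^\kappa)^+$.

We close by examining when structural hypotheses lower the bound, which bears on
two questions of Grossberg, and by listing some problems. Everything is proved
in ZFC.

\subsection{Preliminaries}

We use the standard definition of an AEC $(\bK,\prec)$, as in
\cite[Chapter 4]{Bal}. Vocabularies are finitary, structures are nonempty, and
$\LS(\bK)\geq|\tau|+\aleph_0$. A \emph{$\bK$-embedding} is an isomorphism onto a
strong submodel, and these maps make $\bK$ a category. A \emph{functorial
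expansion} \cite{Vas} of $\bK$ is an AEC in a larger vocabulary for which taking
reducts is an isomorphism of categories onto $\bK$.

\begin{fact}[{\cite[Chapter I]{Sh}, \cite{BR}}]\label{basic}
Let $\bK$ be an AEC.
\begin{enumerate}
\item The union $M$ of a nonempty $\prec$-directed family is in $\bK$, and each
member of the family is strong in $M$. If each member is strong in $N$, then
$M\prec N$. Thus $\bK$ has directed colimits, computed as for sets.
\item Suppose $\theta\geq\LS(\bK)$ and $M\in\bK$ is the union of a continuous
increasing chain $\langle M_\alpha:\alpha<\theta^+\rangle$ of subsets of size at
most $\theta$. Then $M_\alpha\prec M$ for a club of $\alpha$.
\end{enumerate}
\end{fact}

\begin{definition}\label{logic}
\begin{enumerate}
\item A \emph{logic} \cite{Ebb} assigns to each many-sorted vocabulary a class
of sentences and an isomorphism-invariant satisfaction relation. A sentence
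remains a sentence, with the same meaning, in any larger vocabulary, and sorts
and symbols may be renamed. A \emph{theory} is a set of sentences.
\item A logic is \emph{closed under disjunction} if for any two sentences
$\phi,\psi$ in a vocabulary there is a sentence whose class of models is
$\Mod\phi\cup\Mod\psi$.
\item For $\tau$-structures $M$ and $N$, let $M\oplus N$ consist of $M$ and $N$
on separate sorts, in two disjoint copies of $\tau$. For a class $\bK$ of
$\tau$-structures, put
\[\bK\vee\bK=\{M\oplus N: M\in\bK\text{ or }N\in\bK\}.\]
\end{enumerate}
\end{definition}

Sorts are only a convenience. For a one-sorted logic with relativization, code
$M\oplus N$ by unary predicates; our argument looks only at structures of this
form.

The logic $\LL_{\lambda,\mu}$ allows conjunctions of fewer than $\lambda$
formulas and quantification over blocks of fewer than $\mu$ variables. A block
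adds one to the quantifier rank. So for regular $\lambda$, every formula of
$\LL_{\lambda,\mu}$ has rank below $\lambda$. We need only the easy half of the
back-and-forth criterion.

\begin{fact}[see \cite{Dic}]\label{bf}
Let $J_\beta$, for $\beta\leq\alpha$, be nonempty sets of isomorphisms from
substructures of $M$ to substructures of $N$. Suppose that whenever
$\beta<\beta'\leq\alpha$, each member of $J_{\beta'}$ extends to a member of
$J_\beta$ with any given set of fewer than $\mu$ elements of $M$ in its domain,
and likewise for $N$ and the range. Then $M$ and $N$ satisfy the same sentences
of $\LL_{\infty,\mu}$ of rank at most $\alpha$.
\end{fact}

\section{Semantic obstructions}

The morphisms of $\bC$ are the order embeddings with cofinal range. In this
section we prove the following statement, which mentions no logic, and deduce
Theorem \ref{main} from it.

\begin{theorem}\label{disj}
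Let $\bK$ be an AEC, and suppose there is a full and faithful functor
$F:\bC\to\bK$ that preserves directed colimits. Then no ordering makes
$\bK\vee\bK$ an AEC.
\end{theorem}

The argument has three steps. First, each element of $F(L)$ depends only on
finitely many points of $L$ and on what happens near the top of $L$. Second,
this lets us extend $F$ to certain inclusions that are not cofinal, and so build
a long chain of isomorphic members of $\bK$ whose union is not in $\bK$. Third,
if $\bK\vee\bK$ were an AEC, two copies of the chain could be climbed in turn,
and this would put the union in $\bK$.

Fix $\bK$ and $F$, and let $\tau$ be the vocabulary of $\bK$. We write $f_*$ for
$F(f)$; it is an embedding of $\tau$-structures. By Fact \ref{basic}.(1), if $L$
is a directed union of cofinal suborders $A$, then $F(L)$ is the union of the
images of the structures $F(A)$.

\subsection{Supports}

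Final segments are always nonempty. For a linear order $L$, let $L^{(2)}$ be
$L\times\{0,1\}$ with the lexicographic order, and let $j_L:L\to L^{(2)}$ be the
map $a\mapsto(a,0)$.

\begin{definition}
Let $L\in\bC$. A finite set $S\subseteq L$ is a \emph{support} of $x\in F(L)$ if
$f_*x=g_*x$ whenever $f,g:L\to N$ are morphisms of $\bC$ that agree on $S$ and on
some final segment of $L$.
\end{definition}

If $S$ is a support of $x$ and $h:L\to L'$ is a morphism, then $h[S]$ is a
support of $h_*x$. This holds because $h$ is cofinal, so the preimage of a final
segment is a final segment.

The idea of extracting finite supports from preservation of directed colimits is
taken from Henry's treatment of pure sets \cite{Hen}. The clause about final
segments adapts it to $\bC$.

\begin{lemma}\label{supp}
For every $L\in\bC$, every $x\in F(L)$ has a support.
\end{lemma}

\begin{pf}
Fix a cofinal $C\subseteq L$ of type $\omega$. Then $L$ is the directed union of
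the sets $C\cup S$ with $S$ finite, and each of these has type $\omega$. So $x$
is the image of an element of $F(\omega)$ under some $h_*$, and we may assume
$L=\omega$.

The order $\omega^{(2)}$ is the increasing union of its cofinal suborders
\[B_n=(n\times\{0\})\cup(\omega\times\{1\}).\]
Choose $n$ such that $(j_\omega)_*x$ is in the image of $F(B_n)$. We show that
$\{0,\dots,n-1\}$ is a support of $x$. Let $f,g:\omega\to N$ be morphisms that
agree below $n$ and differ at only finitely many points. Put
$m(a)=\max(f(a),g(a))$. Then $m$ is also a morphism.

Suppose first that $f$ and $g$ differ at no more than one point. If $a<a'$, they
agree at $a$ or at $a'$, and in either case $m(a)<\min(f(a'),g(a'))$. Hence
\[u(a,0)=(f(a),0),\qquad v(a,0)=(g(a),0),\qquad u(a,1)=v(a,1)=(m(a),1)\]
define morphisms $u,v:\omega^{(2)}\to N^{(2)}$. They agree on $B_n$, so
\[(j_N)_*f_*x=u_*(j_\omega)_*x=v_*(j_\omega)_*x=(j_N)_*g_*x.\]
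Since $(j_N)_*$ is injective, $f_*x=g_*x$.

In general, let $f_k$ agree with $f$ below $k$ and with $m$ from $k$ on. Each
$f_k$ is a morphism that agrees with $f$ below $n$. Consecutive ones differ at no
more than one point, $f_0=m$, and $f_k=f$ for large $k$. By the first case
$f_*x=m_*x$. By symmetry $g_*x=m_*x$.
\end{pf}

The first paragraph of the proof also shows that $|F(L)|\leq|L|+|F(\omega)|$.

\subsection{A chain that leaves the class}

For a linear order $I$ and a set of ordinals $W$, write $I\cdot W$ for
$W\times I$ with the lexicographic order, that is, $W$ consecutive copies of $I$.
Orders like the next one are familiar from the use of Ehrenfeucht-Mostowski
models in categoricity theory \cite{Bal}. We include the proof for convenience.

\begin{lemma}\label{order}
For each infinite cardinal $\theta$ there is a linear order $I$ of size $\theta$
such that $I\cdot(\alpha+1)\cong I$ for all $\alpha<\theta^+$.
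\end{lemma}

\begin{pf}
Let $\gamma$ be the ordinal $\theta+\theta+\cdots$, with $\omega$ summands. Let
$I$ be ${}^{<\omega}\gamma$ in the Kleene-Brouwer order: a sequence lies above
its proper extensions, and other pairs are compared at their first difference.
Sorting by the first entry gives $I\cong I\cdot\gamma+1$. For $\beta\leq\theta$
we have $\beta+\gamma=\gamma$, so
\[I\cdot(\beta+1)\cong I\cdot\beta+I\cdot\gamma+1\cong I\cdot\gamma+1\cong I.\]

Now induct on $\alpha$. The successor step follows from $I\cdot 2\cong I$. Let
$\alpha$ be a limit of cofinality $\sigma\leq\theta$. Choose a continuous
increasing cofinal sequence $\langle\alpha_i:i<\sigma\rangle$ with $\alpha_0=0$
and each $\alpha_{i+1}$ a successor. By induction
$I\cdot[\alpha_i,\alpha_{i+1})\cong I$. Hence $I\cdot\alpha\cong I\cdot\sigma$,
and $I\cdot(\alpha+1)\cong I\cdot(\sigma+1)\cong I$.
\end{pf}

\begin{prop}\label{chain}
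Let $\theta\geq\LS(\bK)+|F(\omega)|$ and
$\Sigma=\{\delta<\theta^+:\cf\delta=\omega\}$. There are a model $Y\in\bK$ of
size at most $\theta$ and a $\subseteq$-increasing chain
$\langle X_\delta:\delta\in\Sigma\rangle$ of $\tau$-structures, with union $X$,
such that
\begin{enumerate}
\item $X_\delta\cong Y$ for all $\delta\in\Sigma$;
\item $X_\epsilon=\bigcup_{\delta\in\Sigma\cap\epsilon}X_\delta$ whenever
$\epsilon\in\Sigma$ is a limit point of $\Sigma$; and
\item $X\notin\bK$.
\end{enumerate}
\end{prop}

\begin{pf}
Take $I$ from Lemma \ref{order}. Put $L_\alpha=I\cdot\alpha$ and
$Y=F(L_\omega)$, so that $|Y|\leq\theta$. For each $\delta\in\Sigma$, fix
ordinals $0=\delta_0<\delta_1<\cdots$ with limit $\delta$, each $\delta_{k+1}$
being a successor. Fix also an isomorphism $\pi_\delta:L_\omega\to L_\delta$ that
takes the $k$th copy of $I$ onto $I\cdot[\delta_k,\delta_{k+1})$.

For $\delta,\epsilon\in\Sigma$, call an isomorphism $L_\delta\to L_\epsilon$
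\emph{standard} if it agrees with $\pi_\epsilon\pi_\delta^{-1}$ on a final
segment. A composite of standard isomorphisms is standard.

If $\delta<\epsilon$ and $S\subseteq L_\delta$ is finite, then some standard
$h:L_\delta\to L_\epsilon$ fixes $S$ pointwise. To see this, choose $n$ with
$S\subseteq L_{\delta_n}$ and $\epsilon_{n+1}>\delta$. Let $h$ be the identity on
$L_{\delta_n}$. Let it map $I\cdot[\delta_n,\delta_{n+1})$ isomorphically onto
$I\cdot[\delta_n,\epsilon_{n+1})$; both are copies of $I$. On the rest of
$L_\delta$ let it be $\pi_\epsilon\pi_\delta^{-1}$.

For $\delta<\epsilon$ in $\Sigma$, define
$e_{\delta\epsilon}:F(L_\delta)\to F(L_\epsilon)$ by
\[e_{\delta\epsilon}(x)=h_*x,\quad\text{where $h$ is standard and fixes a
support of $x$ pointwise.}\]
Such an $h$ exists by Lemma \ref{supp}. The value does not depend on the choice.
Indeed, if $h$ fixes the support $S$ and $h'$ fixes the support $S'$, take a
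standard $h''$ fixing $S\cup S'$. Any two standard maps agree on a final segment,
so $h_*x=h''_*x=h'_*x$. The maps $e_{\delta\epsilon}$ have four properties.

\begin{enumerate}
\item[(a)] \emph{$e_{\delta\epsilon}$ is an embedding of $\tau$-structures.} On
each finite set it agrees with a single isomorphism $h_*$, and $\tau$ is
finitary.

\item[(b)] \emph{The range of $e_{\delta\epsilon}$ is the set of elements that
have a support contained in $L_\delta$.} A support of $x$ is also a support of
$e_{\delta\epsilon}(x)$. Conversely, let $y\in F(L_\epsilon)$ have a support
$S\subseteq L_\delta$, and let $h$ be standard and fix $S$. Then $S$ is a support
of $x=(h^{-1})_*y$, so $e_{\delta\epsilon}(x)=h_*x=y$.

\item[(c)] \emph{$e_{\epsilon\zeta}e_{\delta\epsilon}=e_{\delta\zeta}$ for
$\delta<\epsilon<\zeta$.} Let $S$ be a support of $x$. Compute both steps on the
left with standard maps fixing $S$. Their composite is standard and fixes $S$.

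\item[(d)] \emph{$e_{\delta\epsilon}$ is not a $\bK$-embedding.} Otherwise, since
$F$ is full, $e_{\delta\epsilon}=k_*$ for some morphism
$k:L_\delta\to L_\epsilon$. As $k$ is cofinal, its range contains a point
$b\notin L_\delta$. Let $f=j_{L_\epsilon}$, and let $g$ be the same map except
that $g(b)=(b,1)$. These morphisms agree on $L_\delta$ and above $b$, so
$f_*k_*=g_*k_*$ by (b). Since $F$ is faithful, $fk=gk$. This contradicts the
choice of $b$.
\end{enumerate}

By (a) and (c) the system has a direct limit $X$ among $\tau$-structures. Let
$X_\delta$ be the image of $F(L_\delta)$ in $X$. Clause (1) holds because
$L_\delta\cong L_\omega$. Clause (2) follows from (b), since supports are finite.

Finally, the sets $\bigcup_{\delta\in\Sigma\cap\alpha}X_\delta$, for
$\alpha<\theta^+$, form a continuous chain. By (2), its $\alpha$th term is
$X_\alpha$ for stationarily many $\alpha$. If $X$ were in $\bK$, Fact
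\ref{basic}.(2) and coherence would give $\delta<\epsilon$ with
$X_\delta\prec X_\epsilon$. This contradicts (d).
\end{pf}

\subsection{Disjunctions}

\begin{pf}[Proof of Theorem \ref{disj}]
Suppose that $\bD=(\bK\vee\bK,\prec_{\bD})$ is an AEC. Apply Proposition
\ref{chain} with $\theta\geq\LS(\bD)$. Since $Y\in\bK$, both $Y\oplus X$ and
$X\oplus Y$ are in $\bD$. By Fact \ref{basic}.(2) and Proposition
\ref{chain}.(2), there is a stationary $\Sigma'\subseteq\Sigma$ such that
\[Y\oplus X_\delta\prec_{\bD}Y\oplus X\quad\text{and}\quad
X_\delta\oplus Y\prec_{\bD}X\oplus Y\qquad(\delta\in\Sigma').\]
For $\delta<\epsilon$ in $\Sigma'$, coherence gives
\[Y\oplus X_\delta\prec_{\bD}Y\oplus X_\epsilon\quad\text{and}\quad
X_\delta\oplus Y\prec_{\bD}X_\epsilon\oplus Y.\]
The relation $\prec_{\bD}$ is invariant under isomorphism. So we may replace $Y$
by $X_\delta$ in the first statement and by $X_\epsilon$ in the second, obtaining
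\[X_\delta\oplus X_\delta\prec_{\bD}X_\delta\oplus X_\epsilon
\prec_{\bD}X_\epsilon\oplus X_\epsilon.\]
Thus the structures $X_\delta\oplus X_\delta$, for $\delta\in\Sigma'$, form a
$\prec_{\bD}$-chain. Its union $X\oplus X$ is in $\bK\vee\bK$, so $X\in\bK$. This
contradicts Proposition \ref{chain}.(3).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Suppose $\bC$ is equivalent to an AEC $\bK$ whose class of models is $\Mod T$. An
equivalence is full and faithful and preserves colimits, so Theorem \ref{disj}
applies to $\bK$. For $\phi\in T$, let $\phi^1$ and $\phi^2$ be its renamings
into the two copies of the vocabulary. A structure $M\oplus N$ fails some
sentence of
\[\{\phi^1\vee\psi^2:\phi,\psi\in T\}\]
exactly when neither $M$ nor $N$ is a model of $T$. So this theory axiomatizes
$\bK\vee\bK$. By the hypothesis on $\mathcal L$ that class is an AEC under some
ordering, a contradiction.
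\end{pf}

A theory in $\LL_{\infty,\omega}$ with cardinality quantifiers gives an AEC in
the usual way: strong extensions are elementary for a fragment containing the
theory, and do not enlarge the definable sets that a quantifier of the fragment
declares small. So the results of \cite{BV} do not extend to classes without
intersections, even up to equivalence.

\begin{cor}
The AEC $\bC$ is not equivalent to any AEC whose models are those of a theory in
$\LL_{\infty,\omega}(Q_\alpha:\alpha\in\mathrm{Ord})$.
\end{cor}

\begin{remark}\label{taut}{\em
Closure under disjunction cannot be omitted from Theorem \ref{main}, or replaced
by closure under conjunction. Declare each AEC in a subvocabulary of $\tau$ to be
a $\tau$-sentence, true in those structures whose reduct belongs to it. The
models of a set of such sentences form an AEC under the intersection of the given
orderings. For the L\"owenheim-Skolem axiom, close under the functions of all
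their Shelah presentations at once. This `logic' meets both demands by
definition.}
\end{remark}

\section{Syntactic bounds}

From now on structures are one-sorted, with $\oplus$ coded by unary predicates.

\subsection{Defining the relational predicates}

Fix an AEC $\bK$ in a vocabulary $\tau$ and let $\kappa=\LS(\bK)$. A set is
\emph{small} if its size is at most $\kappa$. A \emph{pair} $(A,B)$ consists of
small members of $\bK$ with $A\subseteq B$. It is \emph{strong} if $A\prec B$ and
\emph{weak} otherwise. We write $[A,B]$ for its isomorphism type. There are at
most $2^\kappa$ such types.

Suppose $A\subseteq B\subseteq C$ are small members of $\bK$ and $A\prec C$. If
$(A,B)$ is weak, then by coherence so is $(B,C)$. In this situation we write
$[B,C]\lhd[A,B]$. The interleaving of two chains in the next proof appears in
both \cite{SV} and \cite{Leu}.

\begin{lemma}\label{wf}
The relation $\lhd$ on types of weak pairs is well-founded.
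\end{lemma}

\begin{pf}
Suppose $p_{n+1}\lhd p_n$ for all $n$. We build
$A_0\subseteq A_1\subseteq\cdots$ with $[A_n,A_{n+1}]=p_n$ and
$A_n\prec A_{n+2}$. Given $A_n$ and $A_{n+1}$, take a triple witnessing
$p_{n+1}\lhd p_n$ and rename it so that its first two terms are $A_n$ and
$A_{n+1}$; its third term is $A_{n+2}$. The even terms and the odd terms form
$\prec$-chains with the same union. Both $A_0$ and $A_1$ are strong in that
union, so $A_0\prec A_1$ by coherence. But $p_0$ is weak.
\end{pf}

Let $r(p)=\sup\{r(q)+1:q\lhd p\}$. The range of $r$ is an ordinal, which we call
$d(\bK)$. It has at most $2^\kappa$ elements, so $d(\bK)<(2^\kappa)^+$.

The next definition is a version of the hierarchy in \cite{SV} that remembers
only the last model chosen.

\begin{definition}
For an arbitrary $\tau$-structure $M$, define $P_\alpha(M)$ by recursion on
$\alpha$. It is the set of small substructures $A$ of $M$ such that $A\in\bK$
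and, for each $\beta<\alpha$ and each small $Z\subseteq M$, there is
$B\in P_\beta(M)$ with $A\prec B$ and $Z\subseteq B$.
\end{definition}

These sets decrease as $\alpha$ grows.

\begin{lemma}\label{stab}
Let $d=d(\bK)$. For any $\tau$-structure $M$, we have $A\in P_{d+1}(M)$ iff
$M\in\bK$ and $A$ is a small strong submodel of $M$.
\end{lemma}

\begin{pf}
If $M\in\bK$, its small strong submodels lie in every $P_\alpha(M)$. This follows
by induction on $\alpha$ from the L\"owenheim-Skolem axiom and coherence.

For the converse, we show by induction on $\alpha$ that every weak pair $(A,B)$
of members of $P_\alpha(M)$ has $r[A,B]\geq\alpha$. Let $\beta<\alpha$. Choose
$C\in P_\beta(M)$ with $A\prec C$ and $B\subseteq C$. Then $(B,C)$ is a weak pair
of members of $P_\beta(M)$, and $[B,C]\lhd[A,B]$. Hence
$r[A,B]>r[B,C]\geq\beta$, as required.

No weak pair has rank $d$ or more, so $\subseteq$ and $\prec$ coincide on
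$P_d(M)$. If $A\in P_{d+1}(M)$, then every small subset of $M$ is contained in a
member of $P_d(M)$. Thus $P_d(M)$ is $\prec$-directed, contains $A$, and has
union $M$. Fact \ref{basic}.(1) gives $M\in\bK$ and $A\prec M$.
\end{pf}

Below, $\bx,\by,\bz$ are sequences of $\kappa$ variables, and enumerations may
have repetitions.

\begin{theorem}\label{upper}
There is a formula $\rho(\bx)$ of $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$ with the
following properties.
\begin{enumerate}
\item For every $\tau$-structure $M$, $M\models\rho(\ba)$ iff $M\in\bK$ and $\ba$
enumerates a strong submodel of $M$.
\item $\bK=\Mod(\exists\bx\,\rho(\bx))$.
\item For $M\subseteq N$ in $\bK$, $M\prec N$ iff every tuple satisfying $\rho$ in
$M$ satisfies it in $N$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $S(\bx,\by)$ be the disjunction of the quantifier-free diagrams of all
$(\ba,\bb)$ that enumerate a strong pair. There are at most $2^\kappa$ such
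diagrams, each a conjunction of $\kappa$ formulas. A diagram records the values
of the function symbols. So, in any structure, $S$ holds of two tuples exactly
when they enumerate substructures forming a strong pair. Put
\[\rho_\alpha(\bx):=S(\bx,\bx)\wedge\bigwedge_{\beta<\alpha}\forall\bz\,\exists\by
\Bigl(S(\bx,\by)\wedge\rho_\beta(\by)\wedge
\bigwedge_{i<\kappa}\bigvee_{j<\kappa}z_i=y_j\Bigr).\]
By induction, $\rho_\alpha$ holds in $M$ exactly of the enumerations of members
of $P_\alpha(M)$, and it belongs to $\LL_{(2^\kappa)^+,\kappa^+}$ when
$\alpha<(2^\kappa)^+$. Let $\rho=\rho_{d(\bK)+1}$.

Clause (1) is Lemma \ref{stab}, and (2) follows. In (3), one direction is
transitivity of $\prec$. The other is Fact \ref{basic}.(1), applied to the small
strong submodels of $M$.
\end{pf}

In the expansion of \cite{BB}, the predicate $R_{[A]}$ holds of a tuple when the
tuple is the image of a fixed enumeration of $A$ under a $\bK$-embedding. It is
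therefore defined by $\rho(\bx)$ together with the diagram of $A$. In the same
way $R_{[A\prec B]}$ is defined by $\rho(\by)$ together with the diagram of the
pair. So the relational presentation is an extension by definitions.

\subsection{The lower bound}

We now show that no bound below $(2^\kappa)^+$ on the quantifier rank works for
all classes, however long the conjunctions and the quantifier blocks may be.

\begin{theorem}\label{lower}
Let $\kappa$ be infinite and $\alpha<(2^\kappa)^+$. There is an AEC $\bK$ with
$\LS(\bK)=\kappa$, having amalgamation and joint embedding, such that for every
$\mu$ some $M\in\bK$ and $N\notin\bK$ satisfy the same sentences of
$\LL_{\infty,\mu}$ of rank at most $\alpha$.
\end{theorem}

Put $\gamma=\alpha+1$ and choose distinct sets $s_\xi\subseteq\kappa$ for
$\xi\leq\gamma$. The vocabulary has a unary function $p$ and unary predicates
$U_i$ for $i<\kappa$. An element $x$ has \emph{label} $\ell(x)=\xi$ if
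$\{i:U_i(x)\}=s_\xi$.

\begin{definition}
A \emph{tree} is a structure in which every element has a label and the following
hold. Exactly one element, the \emph{root}, has label $\gamma$, and $p$ fixes it.
Every other $x$ has $\ell(x)<\ell(p(x))$ and is taken to the root by some finite
iterate of $p$. Such an $x$ is a \emph{child} of $p(x)$.
\end{definition}

By recursion on labels, each tree $M$ has a unique subset $R(M)$ such that
\begin{equation}\tag{$*$}
x\in R(M)\quad\text{iff}\quad\text{no child of $x$ is in $R(M)$.}
\end{equation}
Call its members \emph{red}. They are the losing positions in the game in which
two players take turns moving to a child. Let $\bK$ be the class of trees in
which the root is red and each element has at most one red child. Put $M\prec N$
if $M\subseteq N$ and $R(M)=R(N)\cap M$.

\begin{lemma}
$\bK$ is an AEC with L\"owenheim-Skolem number $\kappa$, amalgamation and joint
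embedding.
\end{lemma}

\begin{pf}
The isomorphism and coherence axioms are immediate. In the union of a
$\prec$-chain, the union of the red sets satisfies $(*)$. This gives the chain
axioms. If a nonempty subset of $N\in\bK$ is closed under $p$ and under passing
to the red child, then the trace of $R(N)$ on it satisfies $(*)$, so it is a
strong submodel. As the vocabulary has size $\kappa$, we get $\LS(\bK)=\kappa$.

Suppose $M_0\prec M_1,M_2$ and $M_1\cap M_2=M_0$. Then $M_1\cup M_2$ is a tree in
which $R(M_1)\cup R(M_2)$ satisfies $(*)$. An element of $M_0$ that is not red
already has its red child in $M_0$, so no element acquires a second one. Thus
$M_1\cup M_2$ is an amalgam. Joint embedding follows, because the root alone is
strong in every member of $\bK$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{lower}]
We may assume that $\mu$ is uncountable. In the trees below every element has at
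most one red child. Let the \emph{index} $\iota(x)$ be the label of that child,
or $\infty$ if $x$ is red.

By recursion on $\xi\leq\gamma$ we define labelled rooted trees $T(\xi,\eta)$ for
$\eta\in\xi\cup\{\infty\}$. Start with a node labelled $\xi$. Attach below it
$\mu$ copies of $T(\xi',\eta')$ for each $\eta'<\xi'<\xi$. If $\eta\neq\infty$,
attach also one copy of $T(\eta,\infty)$. By induction, the top node of
$T(\xi,\eta)$ has index $\eta$.

Let $M=T(\gamma,\infty)$ and $N=T(\gamma,\alpha)$. Then $M\in\bK$ and
$N\notin\bK$. In both, a node labelled $\xi$ has $\mu$ children of label $\xi'$
and index $\eta'$ whenever $\eta'<\xi'<\xi$.

For $\beta\leq\alpha$, let $J_\beta$ be the set of isomorphisms $f$ between
substructures of $M$ and $N$ of size less than $\mu$ such that
\[\min(\iota(x),\beta)=\min(\iota(f(x)),\beta)\quad\text{for all }x\in\dom f.\]
Indices are always computed in $M$ and $N$. The map taking root to root lies in
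every $J_\beta$. We verify the hypothesis of Fact \ref{bf} for domains; ranges are
symmetric.

Let $\beta<\beta'\leq\alpha$ and $f\in J_{\beta'}$. Close the given subset of $M$
under $p$, and add its elements to the domain one at a time, in order of distance
from the root, taking unions at limits. We keep the current map $g$ in $J_\beta$
and also maintain
\begin{equation}\tag{$**$}
\text{if $x\in\dom g$ and $\iota(x)\leq\beta$, then $\iota(g(x))=\iota(x)$.}
\end{equation}
This holds of $f$, since $\beta<\beta'$. Let $y\notin\dom g$ be a child of
$x\in\dom g$. We choose $g(y)$ among the children of $g(x)$ with label $\ell(y)$
that are not yet in the range.

\begin{enumerate}
\item If $y$ is not red, choose one of index $\iota(y)$. There are $\mu$ of these,
and fewer than $\mu$ have been used.
\item If $y$ is red and $\ell(y)>\beta$, choose one of index $\beta$ in the same
way.
\item If $y$ is red and $\ell(y)\leq\beta$, then $\iota(x)=\ell(y)\leq\beta$. By
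$(**)$, $g(x)$ has a red child $y'$ with label $\ell(y)$, and we choose it. It has
not been used. For if $y'=g(z)$, then $z$ is a child of $x$ other than $y$, so $z$
is not red and $\iota(z)<\ell(z)\leq\beta$. Then $(**)$ says that $y'$ is not red.
\end{enumerate}

In each case the extended map is in $J_\beta$ and satisfies $(**)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{scale}]
Theorem \ref{upper} gives $(3)\to(1)$, and $(1)\to(2)$ is trivial. Assume (2). If
$\lambda\leq 2^\kappa$, then every sentence of $\LL_{\lambda,\mu}$ has rank below
$2^\kappa$. This contradicts Theorem \ref{lower} with $\alpha=2^\kappa$.

The restriction on $\mu$ comes from a familiar example. Take the structures with a
unary predicate $U$ of size exactly $\kappa$, and call an extension strong if it
adds nothing to $U$. This AEC has L\"owenheim-Skolem number $\kappa$. It is not
closed under $\LL_{\infty,\kappa}$-equivalence, since partial bijections of size
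less than $\kappa$ do not distinguish $|U|=\kappa$ from $|U|=\kappa^+$. Hence
$\mu>\kappa$.
\end{pf}

\section{The Remaining Gaps}

Theorem \ref{scale} concerns all AECs at once. Grossberg asked whether a sentence
of $\LL_{\kappa^+,\kappa^+}$, with or without game quantifiers, suffices for a
class that is stable, or for one that is categorical in $\kappa$ and $\kappa^+$
(see \cite[Section 3]{Leu}). We discuss these two hypotheses, and then the role of
the coherence axiom.

\medskip
{\bf Stability:} Here the answer is no, for every $\kappa$. Let $\mathcal U$ be a
uniform ultrafilter on $\kappa$. Consider structures with disjoint unary
predicates $U_i$, for $i<\kappa$, each with at most one element. Require that
$\{i:U_i\neq\emptyset\}\in\mathcal U$, and that this set be all of $\kappa$ if some
element lies in no $U_i$. Ordered by inclusion, these structures form an AEC with
L\"owenheim-Skolem number $\kappa$, amalgamation, joint embedding and no maximal
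models. It is categorical in every cardinal above $\kappa$. The Galois type of a
new element over a model is determined by which $U_i$, if any, contains it, so the
class is stable in every $\lambda\geq\kappa$.

There are $2^{2^\kappa}$ uniform ultrafilters on $\kappa$, and they give distinct
classes. Up to renaming variables, $\LL_{\kappa^+,\kappa^+}$ has only $2^\kappa$
sentences in this vocabulary, even when game quantifiers of countable length are
added. So some of these classes are not axiomatized by any such sentence.

\medskip
{\bf Categoricity:} Leung \cite{Leu} obtained a sentence of
$\LL_{\kappa^+,\kappa^+}$ with a game quantifier from categoricity in $\kappa$ and
$\kappa^+$, together with amalgamation and stability in $\kappa$. Under those
hypotheses every model of size $\kappa$ has a universal extension of that size
\cite{GV}. For $\kappa=\aleph_0$ the rank $d(\bK)$ removes the game quantifier, and
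categoricity in $\aleph_1$ is not needed.

\begin{prop}\label{ctble}
Let $\LS(\bK)=\aleph_0$. Suppose that $\bK$ has only countably many countable
models up to isomorphism, and that each has a countable universal extension. Then
$\bK$ is axiomatized by a sentence of $\LL_{\omega_1,\omega_1}$.
\end{prop}

\begin{pf}
View the diagram of an enumerated pair, or nested triple, of countable structures
as a point of Cantor space. The points that arise in this way form a Borel set. By
Scott's isomorphism theorem each isomorphism type is Borel. So the diagrams of
pairs from $\bK$ form a Borel set.

Call $(A,C)$ a \emph{limit pair} if $C$ is the union of a chain
$A=C_0\prec C_1\prec\cdots$ of countable models, each universal over the previous
one. The usual back-and-forth shows that $C$ is unique over $A$. So there are only
countably many types of limit pairs, and their diagrams form a Borel set.

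Let $(A,B)$ be a pair and $(B,C)$ a limit pair. We claim that $A\prec B$ iff $(A,C)$
is a limit pair. From right to left this is coherence. From left to right, a
universal extension of $A$ provides amalgamation over $A$, so a model universal over
$B$ is universal over $A$. Every $B$ begins some limit pair, so the claim shows that
the strong pairs and the weak pairs both form analytic sets. By Suslin's theorem both
are Borel. In particular the formula $S$ in the proof of Theorem \ref{upper} can be
taken in $\LL_{\omega_1,\omega_1}$.

Now relate the diagram of a weak pair $(B,C)$ to that of a weak pair $(A,B)$ when
both come from one enumerated triple with $A\prec C$. This relation is analytic, and
it is well-founded by Lemma \ref{wf}. A well-founded analytic relation has countable
rank \cite[Theorem 31.1]{Kec}. Every $\lhd$-predecessor of $[A,B]$ is represented
below every diagram of $(A,B)$, so by induction that diagram has rank at least
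$r[A,B]$. Hence $d(\bK)<\omega_1$, and $\rho\in\LL_{\omega_1,\omega_1}$.
\end{pf}

{\bf Coherence:} Lemma \ref{wf} depends on this axiom, and without it no
$\LL_{\lambda,\mu}$ suffices. Take all $L\oplus L'$, with $L$ and $L'$ linear orders,
such that either one of them is ill-founded or they are isomorphic well-orders. In the
second case let $f_M$ be the unique isomorphism. Put $M\prec N$ if $M\subseteq N$ and
either $N$ is of the first kind or $f_M\subseteq f_N$. The union of a chain is either
of the first kind or carries the union of the maps $f_M$, and all the AEC axioms other
than coherence follow. But Malitz \cite{Mal} showed that no sentence of
$\LL_{\infty,\infty}$ separates the isomorphic pairs of well-orders from the
non-isomorphic ones.

\begin{question}
\begin{enumerate}
\item Which AECs are equivalent to some $\bK$ for which $\bK\vee\bK$ is an AEC? Is
there a logic, closed under disjunction, that captures exactly these?
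\item Let $\chi$ be $\kappa$ plus the number of isomorphism types of strong pairs.
Leung's sentence lies in $\LL_{\chi^+,\kappa^+}$ with a game quantifier. Can that
quantifier be removed when $\chi<2^\kappa$?
\item Does Proposition \ref{ctble} have an analogue for uncountable $\kappa$?
\end{enumerate}
\end{question}

\end{document}
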